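\documentclass[twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{claim}[theorem]{}

\newcommand{\ro}[1]{_{(#1)}}
\newcommand{\un}[1]{_{\langle #1\rangle}}
\newcommand{\yd}{{}_H^H\mathcal{YD}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\triangleright}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hb}{\overline{H}}

\begin{document}
\pagestyle{headings}
\title[Injective hulls, traces and splitting morphisms]{Injective hulls, traces and splitting morphisms of Hopf algebras}
\author{Claude}
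\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 16T15}

\begin{abstract}
Let $A$ be a Hopf algebra whose coradical $H$ is a Hopf subalgebra. Ardizzoni, Menini and \c{S}tefan proved that, when $H$ is semisimple, there is an $H$-bilinear coalgebra projection of $A$ onto $H$, so that $A$ is a bosonization with cocycle. We prove that semisimplicity can be dropped if $H$ is involutory and the rank of $A$ over $H$ is finite and non-zero in the base field. This covers all pointed co-Frobenius Hopf algebras in characteristic zero. Our projection is given by a trace formula and is natural in $A$, so the cocycle becomes an invariant of $A$. We also determine exactly the coradicals $H$ over which every Hopf algebra has a bilinear projection: they are those for which $H/K1$ is an injective Yetter--Drinfeld module. If $H$ has an $ad$-invariant integral, we show that a given $A$ has such a projection if and only if $H$ is a direct summand of $A$ as a bimodule. Finally we construct a complex Hopf algebra of rank two over its coradical that has no bilinear projection.
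\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be a Hopf algebra over a field $K$, and suppose that its coradical $H$ is a Hopf subalgebra. Then $\mathrm{gr}\,A$ is the bosonization of a connected Hopf algebra in the category $\yd$ of Yetter--Drinfeld modules, a fact on which the lifting method \cite{AS} is built. To describe $A$ itself in similar terms one needs a \emph{bilinear projection}, that is, a morphism $\pi:A\to H$ of coalgebras and of $(H,H)$-bimodules which is the identity on $H$. The following results form the background of this paper.\smallskip

$\bullet$ If $\pi$ is also multiplicative, then $A$ is a Radford biproduct \cite{Ra2}. In general $A\simeq R\#^bH$, where $R$ is a coalgebra in $\yd$ with a possibly non-associative multiplication and a cocycle $\xi:R\ot R\to H$. This is due to Schauenburg \cite{Sch} and to Ardizzoni, Menini and \c{S}tefan \cite{AMS}.\smallskip

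$\bullet$ A coalgebra projection which is $H$-linear on one side always exists. See \cite{SvO} for finite dimension and characteristic zero, and Masuoka \cite{Mas} for the general case.\smallskip

$\bullet$ A bilinear projection exists if $H$ is semisimple, whence the main structure theorem of \cite{AMS}. More generally, it exists if $H$ has an $ad$-invariant integral and each term $A_n$ of the coradical filtration is a direct summand of $A_{n+1}$ as a bimodule \cite[Theorems 5.9 and 5.24]{AMS}. Ardizzoni \cite{Ar} obtained bilinear projections onto formally smooth Hopf subalgebras containing the coradical, under a hypothesis that again forces semisimplicity. The deformation theorems of \cite{ABM} and \cite{AAM} start from the projection of \cite{AMS} and assume that $H$ is finite dimensional.\smallskip

$\bullet$ The normalized regular character of a finite dimensional Hopf algebra is an idempotent of the dual algebra, see for instance \cite{LR1,Lo}. Koppen, Meir and Schweigert \cite{KMS} used it in place of the Haar integral to study isotypic decompositions of finite dimensional Hopf algebras with the Chevalley property in characteristic zero.\medskip

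As far as we know, the conditions in the third item are the most general ones available. Our purpose is to go beyond them and to make the projection canonical. In place of Hochschild cohomology we use the injective hull of the trivial comodule.

In the first section we show that an injective hull of $K1$ in $A$ which is stable under the adjoint action of $H$ yields a bilinear projection. It follows that, in the presence of an $ad$-invariant integral, the splitting of all the inclusions $A_n\subseteq A_{n+1}$ can be replaced by the splitting of the single inclusion $H\subseteq A$, which is also necessary (Theorem \ref{te:criterion}).

In the second section we find the optimal hypothesis on $H$ alone. Every Hopf algebra with coradical $H$ has a bilinear projection if and only if $H/K1$ is injective in $\yd$ (Theorem \ref{te:universal}). For finite dimensional $H$ this condition is semisimplicity, so in that case the theorem of \cite{AMS} has a converse. For a group algebra in characteristic zero, it says that the centralizers of the non-trivial elements are locally finite.

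The third section contains our main result, Theorem \ref{te:main}. Assume that $S^2=\Id$ on $H$ and that the rank of $A$ over $H$ is finite and non-zero in $K$. Then $A$ has a bilinear projection, which is given by an explicit formula and is natural in $A$. No finiteness condition on $H$ and no splitting condition on the filtration is needed. The proof uses a version of the regular character relative to $H$. In characteristic zero the theorem applies to all pointed co-Frobenius Hopf algebras, and naturality holds for all Hopf algebra maps. Naturality appears to be new even in finite dimension. It makes $(R,\xi)$ an invariant of $A$, and $\xi$ is trivial exactly when $A$ is a biproduct over $H$ (Theorem \ref{te:boson}). We do not decide whether $\xi$ can always be removed by a cocycle twist when $A$ is finite dimensional in characteristic zero.

In the last section we state the dual result for the Jacobson radical. We then show by examples that neither the condition on the antipode nor the one on the characteristic can be omitted from Theorem \ref{te:main}.\medskip

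\textbf{Notation.} We write $\Delta(c)=c\ro{1}\ot c\ro{2}$, and $v\un{-1}\ot v\un{0}$ or $v\un{0}\ot v\un{1}$ for coactions, omitting the summation sign. Convolution is denoted by $*$. A Hopf algebra is \emph{involutory} if $S^2=\Id$. Our references for standard facts are \cite{Mo} for Hopf algebras and \cite{Do1} for injective comodules.

\section{Injective hulls and coalgebra projections}

In this section we produce projections from idempotents of the dual algebra. Throughout the paper $H$ is a cosemisimple Hopf algebra and $\lambda\in H^*$ is its integral with $\lambda(1)=1$. Recall that $\lambda$ is two-sided and that the antipode of $H$ is bijective \cite{La}.

\begin{claim}\label{cl:setting}
By a \emph{coalgebra over} $H$ we mean a coalgebra $C$ in the monoidal category of $(H,H)$-bimodules whose coradical is identified with $H$, as a coalgebra and as a bimodule. Any Hopf algebra having the Hopf subalgebra $H$ as its coradical is an example. Bilinear projections $C\to H$ are defined as in the introduction.

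The adjoint action $h\ad c:=h\ro{1}cS(h\ro{2})$ satisfies $hc=(h\ro{1}\ad c)h\ro{2}$ and
\begin{equation}\label{eq:ad}
\Delta(h\ad c)=h\ro{1}c\ro{1}S(h\ro{3})\ot h\ro{2}\ad c\ro{2}.
\end{equation}
Submodules for this action will be called \emph{$ad$-stable}. A form $f\in C^*$ is \emph{$ad$-invariant} if $f(h\ad c)=\ep(h)f(c)$ for all $h\in H$ and $c\in C$. By (\ref{eq:ad}), the $ad$-invariant forms are a subalgebra of $C^*$.
\end{claim}

\begin{claim}\label{cl:filtration}
The terms $C_n$ of the coradical filtration are sub-bimodules, and
\begin{equation}\label{eq:filt}
\Delta(C_n)\subseteq C_n\ot H+C_{n-1}\ot C,
\end{equation}
where $C_{-1}=0$. Thus $C_n/C_{n-1}$ is a right $H$-comodule whose coaction is $H$-bilinear. Its space of coinvariants $V_n$ is $ad$-stable. By the fundamental theorem of Hopf modules, the action gives a bijection
\begin{equation}\label{eq:hopfmod}
V_n\ot H\longrightarrow C_n/C_{n-1}.
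\end{equation}
Hence lifts of bases of the spaces $V_n$ form a basis of $C$ as a right $H$-module. We put $[C:H]:=\sum_n\dim V_n$.

For $f\in C^*$ let $T_f(c):=c\ro{1}f(c\ro{2})$. The maps $T_f$ are precisely the endomorphisms of the left $C$-comodule $C$. They preserve all subcoalgebras, and $T_fT_g=T_{f*g}$.
\end{claim}

\begin{proposition}\label{pr:hull}
Let $C$ be a coalgebra over $H$, let $e\in C^*$ be an idempotent that extends $\lambda$, and let $R:=T_e(C)$.

a) The map $R\ot H\to C$, $r\ot h\mapsto rh$, is bijective.

b) The formula $\pi(rh):=\ep(r)h$ defines a right $H$-linear coalgebra map $\pi:C\to H$ which is the identity on $H$. Moreover $R=\{c\in C\mid c\ro{1}\ot\pi(c\ro{2})=c\ot 1\}$.

c) If $R$ is $ad$-stable, then $\pi$ is a bilinear projection. This is the case if $e$ is $ad$-invariant.
\end{proposition}

\begin{proof}
a) Since $T_e$ is idempotent, $R_n:=R\cap C_n$ equals $T_e(C_n)$. By (\ref{eq:filt}), $T_e$ induces on $C_n/C_{n-1}$ the map $x\mapsto x\un{0}\lambda(x\un{1})$, which is a projection onto $V_n$. So $R_n/R_{n-1}$ is identified with $V_n$. By (\ref{eq:hopfmod}) and induction, $R_n\ot H\to C_n$ is bijective for every $n$.

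b) Clearly $\pi$ is right $H$-linear and counital. It is the identity on $H$ because $1\in R$. As $\Delta(R)\subseteq C\ot R$, for $r\in R$ and $h\in H$ we have
\[
(C\ot\pi)\Delta(rh)=r\ro{1}h\ro{1}\ot\ep(r\ro{2})h\ro{2}=rh\ro{1}\ot h\ro{2}.
\]
Together with (a), this gives the description of $R$. Applying $\pi\ot H$ we obtain $(\pi\ot\pi)\Delta(rh)=\ep(r)\Delta(h)=\Delta\pi(rh)$.

c) If $R$ is $ad$-stable, then
\[
\pi(krh)=\pi\big((k\ro{1}\ad r)k\ro{2}h\big)=\ep(r)kh=k\,\pi(rh)
\]
for all $k\in H$. If $e$ is $ad$-invariant, then (\ref{eq:ad}) gives $T_e(h\ad c)=h\ad T_e(c)$, so $R$ is $ad$-stable.
\end{proof}

\begin{remark}
The space $R$ is a direct summand of the left comodule $C$ and has socle $K1$, so it is an injective hull of $K1$. Parts (a) and (b) amount to Masuoka's one-sided theorem \cite{Mas}. It is part (c) that will be exploited below.
\end{remark}

\begin{lemma}\label{le:lift}
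If $\lambda$ extends to an $ad$-invariant form on $C$, then it extends to an $ad$-invariant idempotent of $C^*$.
\end{lemma}

\begin{proof}
We use the classical iteration for lifting idempotents. Let $f_0$ be an $ad$-invariant extension of $\lambda$. In the algebra $C^*$ put $f_{n+1}:=3f_n^2-2f_n^3$ and $z_n:=f_n^2-f_n$. All $f_n$ are $ad$-invariant, and
\[
z_{n+1}=z_n^2(4z_n-3),\qquad f_{n+1}-f_n=(1-2f_n)z_n.
\]
Since $\lambda*\lambda=\lambda$, the form $z_0$ lies in the ideal $H^\perp$. Hence $z_n\in(H^\perp)^{2^n}$, so $z_n$ vanishes on $C_{2^n-1}$. Therefore, on each $C_m$, the sequence $(f_n)$ is eventually constant and idempotent. Its limit has the required properties.
\end{proof}

\begin{theorem}\label{te:criterion}
Assume that $\lambda$ is $ad$-invariant, and let $C$ be a coalgebra over $H$. The following conditions are equivalent:

(a) $C$ has a bilinear projection onto $H$.

(b) $H$ is a direct summand of $C$ as an $(H,H)$-bimodule.

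(c) $H$ is a direct summand of $C$ as a module for the adjoint action.

(d) $\lambda$ extends to an $ad$-invariant form on $C$.
\end{theorem}

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are clear. If $p:C\to H$ is a retraction as in (c), then $\lambda p$ is a form as in (d). Finally, (d) implies (a) by Lemma \ref{le:lift} and Proposition \ref{pr:hull}.
\end{proof}

If each $C_n$ is a direct summand of $C_{n+1}$ as a bimodule, then (b) holds. So the theorem contains \cite[Theorem 5.9(b)]{AMS}, and Example \ref{ex:heis} shows that it is strictly stronger.

\section{Coradicals over which every Hopf algebra splits}

In this section no $ad$-invariant integral is assumed. We regard $H$ as an object of $\yd$ through the adjoint action and the comultiplication. Then $K1$ is a subobject, and we put $\Hb:=H/K1$.

\begin{lemma}\label{le:zorn}
If $\Hb$ is injective in $\yd$, then every coalgebra $C$ over $H$ has a bilinear projection.
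\end{lemma}

\begin{proof}
By Zorn's Lemma there is an $ad$-stable left coideal $R$ of $C$ which is maximal subject to $R\cap H=K1$. Let
\[
N:=\{c\in C\mid \Delta(c)\in H\ot C+C\ot R\},
\]
so that $N/R$ is the socle of the left $C$-comodule $C/R$. By (\ref{eq:ad}), $N$ is $ad$-stable and $N/R$ is an object of $\yd$. It contains $(H+R)/R\simeq\Hb$, which has a complement $R'/R$ in $\yd$ by hypothesis. Now $R'$ is an $ad$-stable left coideal containing $R$, and $R'\cap H=R\cap H$. Thus $R'=R$, that is, $N=H+R$.

Let $E\subseteq C$ be an injective hull of the comodule $R$. Its socle $E\cap H$ coincides with the socle $K1$ of $R$. Hence $E\cap N=(E\cap H)+R=R$. So $E/R$ has zero socle, and $R=E$ is injective.

Consequently $R=T_e(C)$ for some idempotent $e\in C^*$. We have $T_e(H)\subseteq R\cap H=K1$ and $T_e(1)=1$, which means that $e$ restricts to $\lambda$ on $H$. It remains to apply Proposition \ref{pr:hull}(c).
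\end{proof}

For the converse we realize every extension by $\Hb$ inside a Hopf algebra.

\begin{lemma}\label{le:realize}
For every exact sequence $0\to\Hb\to P\to V\to 0$ in $\yd$ there is a Hopf algebra $A$ with coradical $H$ such that, if $A$ has a bilinear projection, the sequence splits.
\end{lemma}

\begin{proof}
Choose a colinear section $s:V\to P$. The quotient map $x\mapsto\overline{x}$ restricts to an isomorphism of modules $\mathrm{Ker}\,\ep\to\Hb$. So there is a unique bilinear map $b:H\times V\to\mathrm{Ker}\,\ep$ with
\[
h\cdot s(v)=s(h\cdot v)+\overline{b(h,v)}.
\]
We claim that $b(1,v)=0$ and
\begin{align}
b(kh,v)&=b(k,h\cdot v)+k\ad b(h,v),\label{eq:b1}\\
\Delta b(h,v)&=b(h,v)\ot 1+h\ro{1}v\un{-1}S(h\ro{3})\ot b(h\ro{2},v\un{0}).\label{eq:b2}
\end{align}
The first two relations express that $P$ is a module. Modulo $H\ot K1$, relation (\ref{eq:b2}) follows from the Yetter--Drinfeld conditions for $P$ and $V$. Its two sides also agree after applying $H\ot\ep$, so it holds.

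The free product $F$ of the algebras $H$ and $T(V)$ is a bialgebra, with $H$ a sub-bialgebra and with $\Delta(v)=v\ot 1+v\un{-1}\ot v\un{0}$ and $\ep(v)=0$ for $v\in V$. In $F$ consider the elements
\[
z(h,v):=h\ro{1}vS(h\ro{2})-h\cdot v-b(h,v).
\]
They are killed by $\ep$. By (\ref{eq:b2}) and the Yetter--Drinfeld condition for $V$,
\[
\Delta z(h,v)=z(h,v)\ot 1+h\ro{1}v\un{-1}S(h\ro{3})\ot z(h\ro{2},v\un{0}).
\]
So the quotient $A$ of $F$ by the ideal that they generate is a bialgebra. Its defining relations can be rewritten as
\begin{equation}\label{eq:rel}
hv=(h\ro{1}\cdot v)h\ro{2}+b(h\ro{1},v)h\ro{2}.
\end{equation}

To see that $H\to A$ is injective we construct an $A$-module. Let $M:=T(V)\ot H$ and $M_n:=\bigoplus_{i\le n}V^{\ot i}\ot H$, with $V$ acting by concatenation on the left. Let $H$ act on $M_0=H$ by multiplication, and define recursively
\[
h(vm):=(h\ro{1}\cdot v)(h\ro{2}m)+\big(b(h\ro{1},v)h\ro{2}\big)m .
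\]
Assume that $M_n$ is an $H$-module. For $m\in M_n$ we get
\[
k\big(h(vm)\big)=\big((k\ro{1}h\ro{1})\cdot v\big)(k\ro{2}h\ro{2}m)
+\Big(\big[b(k\ro{1},h\ro{1}\cdot v)+k\ro{1}\ad b(h\ro{1},v)\big]k\ro{2}h\ro{2}\Big)m,
\]
and this is $(kh)(vm)$ by (\ref{eq:b1}). Also $1(vm)=vm$, so $M_{n+1}$ is an $H$-module. Relations (\ref{eq:rel}) hold on $M$ by construction. Thus $M$ is an $A$-module on which $H$ acts faithfully.

By (\ref{eq:rel}), the subspaces $\sum_{i\le n}V^iH$ form an exhaustive algebra filtration of $A$. It is a coalgebra filtration too, by the formula for $\Delta(v)$. Hence the coradical of $A$ is $H$, and $A$ has an antipode by Takeuchi's Lemma \cite[Lemma 5.2.10]{Mo}.

Finally, let $\pi:A\to H$ be a bilinear projection, and let $p:V\to H$ be its composite with $V\to A$. Then
\[
\Delta p(v)=p(v)\ot 1+v\un{-1}\ot p(v\un{0}),\qquad h\ad p(v)=p(h\cdot v)+b(h,v).
\]
These equalities say that the section $v\mapsto s(v)-\overline{p(v)}$ is colinear and linear.
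\end{proof}

\begin{theorem}\label{te:universal}
For a cosemisimple Hopf algebra $H$ the following conditions are equivalent:

(a) Every Hopf algebra with coradical $H$ has a bilinear projection onto $H$.

(b) Every coalgebra over $H$ has a bilinear projection onto $H$.

(c) $H/K1$ is an injective object of $\yd$.
\end{theorem}

\begin{proof}
Lemma \ref{le:zorn} gives (c) $\Rightarrow$ (b), and (b) $\Rightarrow$ (a) is trivial. If (a) holds, every monomorphism with source $\Hb$ splits by Lemma \ref{le:realize}. This is (c).
\end{proof}

\begin{corollary}\label{co:finite}
A finite dimensional cosemisimple Hopf algebra satisfies these conditions if and only if it is semisimple.
\end{corollary}

\begin{proof}
The category $\yd$ is equivalent to the category of modules over the Drinfeld double $D(H)$. If $H$ is semisimple, so is $D(H)$ \cite[Corollary 10.3.13]{Mo}, and (c) holds.

For the converse we recall a standard argument. Let $Q$ be a finite dimensional projective $H$-module, and let $f:Q\to Q$ satisfy $f(hq)=S^2(h)f(q)$. Then $f$ is a module map $Q\to Q^{**}$, and the composite
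\[
K\to Q\ot Q^*\to Q^{**}\ot Q^*\to K
\]
of the coevaluation, $f\ot Q^*$ and the evaluation is $\tr(f)$. If $\tr(f)\neq0$, then $K$ is a direct summand of the projective module $Q\ot Q^*$, so $H$ is semisimple.

Now assume (c). Since $D(H)$ is free over $H$, the $H$-module $\Hb$ is injective, hence projective. The argument above applies to $f=S^2$, both on the regular module $H$ and on the adjoint module $\Hb$. The two traces differ by $1$, so one of them is non-zero.
\end{proof}

\begin{corollary}\label{co:group}
Let $G$ be a group. Every pointed Hopf algebra with group of group-like elements $G$ has a bilinear projection if and only if, for each $g\neq1$ in $G$, the centralizer $C_G(g)$ is locally finite and the orders of its elements are non-zero in $K$.
\end{corollary}

\begin{proof}
For $H=KG$, taking homogeneous components identifies $\yd$ with the product of the categories of $KC_G(g)$-modules, where $g$ runs over representatives of the conjugacy classes. The component of $\Hb$ is zero for $g=1$, and it is the trivial module $K$ otherwise.

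For a group $\Gamma$, the trivial module $K\simeq K^*$ is injective if and only if it is flat. If it is flat, then over each finitely generated subgroup $\Gamma'$ it is flat and finitely presented, hence projective. By Maschke's Theorem, $\Gamma'$ is then finite of order non-zero in $K$. Conversely, if all such $\Gamma'$ have this property, then $K$ is the direct limit of the projective modules $K[\Gamma/\Gamma']$, so it is flat.
\end{proof}

In particular, in characteristic zero every pointed Hopf algebra over a locally finite group has a bilinear projection.

\section{Splitting morphisms of co-Frobenius Hopf algebras}

Let $A$ be a Hopf algebra whose coradical $H$ is a Hopf subalgebra. The space $\bigoplus_nV_n$ of (\ref{cl:filtration}) is the diagram of $A$. By a theorem of Andruskiewitsch and D\u{a}sc\u{a}lescu \cite{AD}, the diagram is finite dimensional if and only if $A$ is co-Frobenius, that is, has a non-zero integral in $A^*$. The antipode of $A$ is bijective, by Takeuchi's Lemma applied to $A^{\mathrm{cop}}$.

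\begin{definition}
We call $A$ \emph{admissible} if its coradical $H$ is an involutory Hopf subalgebra and $[A:H]$ is finite and non-zero in $K$.
\end{definition}

The next lemma is a consequence of Larson's orthogonality relations \cite{La}. We include the argument.

\begin{lemma}\label{le:trace}
If $H$ is involutory, then $\lambda(hk)=\lambda(kh)$ for all $h,k\in H$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $U$ and $W$ be simple right comodules with matrix coefficients $u_{ij}$ and $w_{kl}$. It is enough to compare $\lambda(u_{ij}S(w_{kl}))$ and $\lambda(S(w_{kl})u_{ij})$. These are the entries of the colinear projections of $U\ot W^*$ and $W^*\ot U$ onto their coinvariants. As $S^2=\Id$, left and right duals coincide. So both projections vanish if $U\not\simeq W$.

Let $W=U$ and $n=\dim U$. In both tensor products the coinvariants are spanned by the canonical element, and the evaluation is a non-zero colinear form. By semisimplicity it is non-zero on that element, so $n\ne0$ in $K$. Hence both entries are equal to $\delta_{il}\delta_{jk}/n$.
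\end{proof}

\begin{claim}\label{cl:char}
We shall use Hattori--Stallings traces. Let $L$ be an algebra with a \emph{trace} $t$, that is, a linear form such that $t(xy)=t(yx)$. Let $B$ be an algebra and $P$ a $(B,L)$-bimodule with a finite basis $(p_i)$ over $L$. Write $bp_j=\sum_ip_i\ell_{ij}(b)$ and put
\[
\chi_P(b):=\sum_it\big(\ell_{ii}(b)\big).
\]
The map $b\mapsto(\ell_{ij}(b))$ is multiplicative, so $\chi_P$ is a trace on $B$. It does not depend on the basis.

Suppose that $B$ is a bialgebra and that $P'$ is a second such bimodule, over $(L',t')$. Then $P\ot P'$, with the diagonal action of $B$, is one over $(L\ot L',t\ot t')$. Using the basis $(p_i\ot p'_k)$ we find
\begin{equation}\label{eq:tensor}
\chi_{P\ot P'}=\chi_P*\chi_{P'}.
\end{equation}

Now let $A$ be admissible and $d:=[A:H]$. By Lemma \ref{le:trace} we can take $(L,t)=(H,\lambda)$ and $P=A$. Thus, if $r_1,\dots,r_d$ is a basis of the right $H$-module $A$, we have a trace $\chi_A$ on $A$ given by
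\begin{equation}\label{eq:chi}
\chi_A(a)=\sum_i\lambda\big(h_{ii}(a)\big),\qquad\text{where}\quad ar_j=\sum_ir_ih_{ij}(a).
\end{equation}
\end{claim}

\begin{lemma}\label{le:restrict}
The form $\chi_A$ is $ad$-invariant, and its restriction to $H$ is $d\lambda$.
\end{lemma}

\begin{proof}
Since $\chi_A$ is a trace and $H$ is involutory,
\[
\chi_A(h\ad a)=\chi_A\big(S(h\ro{2})h\ro{1}a\big)=\ep(h)\chi_A(a).
\]
Choose for $(r_i)$ lifts of bases of the spaces $V_n$. For $h\in H$ the matrix $(h_{ij}(h))$ is then block triangular. Its diagonal blocks describe the action of $h$ on $V_n\ot H\simeq A_n/A_{n-1}$, which is $h(v\ot k)=h\ro{1}\ad v\ot h\ro{2}k$. If $\tr_n$ denotes the character of the $H$-module $V_n$, we obtain
\[
\chi_A(h)=\sum_n\tr_n(h\ro{1})\lambda(h\ro{2})=\sum_n\tr_n(1)\lambda(h)=d\lambda(h).\qedhere
\]
\end{proof}

The following relative form of the absorption property of the regular character is the key step.

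\begin{proposition}\label{pr:absorb}
Let $A$ be admissible, let $L$ be an algebra with a trace, and let $P$ be an $(A,L)$-bimodule with a finite basis over $L$. Then $\chi_P*\chi_A=\chi_P(1)\chi_A$.
\end{proposition}

\begin{proof}
Regard $N:=P\ot H$ as an $(H,L\ot H)$-bimodule, with the diagonal left action. By (\ref{eq:tensor}), and because $\lambda$ is an integral, $\chi_N=\chi_P(1)\lambda$. The map
\[
\Phi:A\ot_HN\to P\ot A,\qquad a\ot(p\ot h)\mapsto a\ro{1}p\ot a\ro{2}h,
\]
is a well defined morphism of $(A,L\ot H)$-bimodules. Let
\[
\Psi(p\ot a):=a\ro{2}\ot\big(S^{-1}(a\ro{1})p\ot 1\big).
\]
Then $\Phi\Psi=\Id$, and
\[
\Psi\Phi\big(a\ot(p\ot h)\big)=ah\ro{2}\ot\big(S^{-1}(h\ro{1})p\ot 1\big)=a\ot(p\ot h).
\]
So $\Phi$ is an isomorphism. If $(n_k)$ is a basis of $N$, then $(r_i\ot n_k)$ is a basis of $A\ot_HN$, and $a(r_j\ot n_k)=\sum_ir_i\ot h_{ij}(a)n_k$. Therefore
\[
(\chi_P*\chi_A)(a)=\chi_{A\ot_HN}(a)=\sum_i\chi_N\big(h_{ii}(a)\big)=\chi_P(1)\chi_A(a).\qedhere
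\]
\end{proof}

\begin{theorem}\label{te:main}
Let $A$ be a Hopf algebra whose coradical $H$ is an involutory Hopf subalgebra. Assume that $d=[A:H]$ is finite and non-zero in $K$. With $\chi_A$ as in (\ref{eq:chi}), put
\[
R_A:=\{a\ro{1}\chi_A(a\ro{2})\mid a\in A\}.
\]

a) The multiplication $R_A\ot H\to A$ is bijective, and $\pi_A(rh):=\ep(r)h$ defines a bilinear projection of $A$ onto $H$ whose space of right coinvariants is $R_A$.

b) Let $A'$ be admissible with coradical $H'$, and let $\phi:A\to A'$ be a Hopf algebra map. Then $\phi(R_A)\subseteq R_{A'}$. If $\phi(H)\subseteq H'$, then $\pi_{A'}\phi=\phi\pi_A$.

c) If $\mathrm{char}\,K=0$, the inclusion $\phi(H)\subseteq H'$ always holds.
\end{theorem}

\begin{proof}
a) Let $e:=d^{-1}\chi_A$. By Lemma \ref{le:restrict}, $e$ is $ad$-invariant and extends $\lambda$. By Proposition \ref{pr:absorb} with $P=A$, it is idempotent. As $R_A=T_e(A)$, Proposition \ref{pr:hull} applies.

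b) Let $e'$ be the corresponding idempotent for $A'$. Regard $P:=A'$ as an $(A,H')$-bimodule through $\phi$. Then $\chi_P=\chi_{A'}\phi$, so Proposition \ref{pr:absorb} gives $(e'\phi)*e=e$. Since $\phi$ is a coalgebra map,
\[
T_{e'}\,\phi\,T_e=\phi\,T_{e'\phi}\,T_e=\phi\,T_e .
\]
Hence $\phi(R_A)\subseteq R_{A'}$. If $\phi(H)\subseteq H'$, then for $r\in R_A$ and $h\in H$ we have
\[
\pi_{A'}\big(\phi(r)\phi(h)\big)=\ep(r)\phi(h)=\phi\pi_A(rh).
\]

c) We use an argument that goes back to Sullivan \cite{Su}. The Hopf subalgebra $B:=\phi(H)$ is involutory. The space $U:=T_{e'}(B)$ is a non-zero direct summand of the left $B$-comodule $B$, so it is injective. It is finite dimensional, being contained in $R_{A'}$. The comodule $U\ot U^*$ is injective too. As $B$ is involutory, the coevaluation $K\to U\ot U^*$ and the evaluation $U\ot U^*\to K$ are both colinear, and their composite is $\dim U\ne0$. Thus $K$ is an injective $B$-comodule. So $B$ is cosemisimple, and $B\subseteq H'$.
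\end{proof}

\begin{claim}\label{cl:boson}
We recall the reconstruction theorem of \cite{Sch} and \cite[Theorem 5.23]{AMS}. Let $\pi:A\to H$ be a bilinear projection, with space of right coinvariants $R$, and write $\tau(a):=a\ro{1}S\pi(a\ro{2})$. Then $R$ is a coalgebra in $\yd$, with the adjoint action, the coaction $(\pi\ot R)\Delta$ and the comultiplication $\delta:=(\tau\ot R)\Delta$. Put
\[
m(r\ot s):=\tau(rs),\qquad \xi(r\ot s):=\pi(rs).
\]
Then $(R,1,m,\xi)$ is a dual Yetter--Drinfeld quadruple in the sense of \cite{AMS}. Its bosonization $R\#^bH$ is a Hopf algebra structure on $R\ot H$ defined in terms of these data, and $r\ot h\mapsto rh$ is an isomorphism $R\#^bH\to A$. The cocycle $\xi$ is \emph{trivial} if $\xi(r\ot s)=\ep(r)\ep(s)1$. In that case $R\#^bH$ is the Radford biproduct.
\end{claim}

\begin{theorem}\label{te:boson}
Let $A$ be admissible, and let $(R_A,1,m_A,\xi_A)$ be the quadruple associated with $\pi_A$. Then $A\simeq R_A\#^bH$, and the following hold.

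a) Let $\phi:A\to A'$ be a map of admissible Hopf algebras with $\phi(H)\subseteq H'$. Then $\phi$ is the tensor product of its restrictions $R_A\to R_{A'}$ and $H\to H'$, and these respect all the structure maps in (\ref{cl:boson}). In particular the pair formed by $H$ and the quadruple is a complete isomorphism invariant of $A$.

b) There is a Hopf algebra map $A\to H$ which is the identity on $H$ if and only if $\xi_A$ is trivial. In that case $\pi_A$ is the only such map.
\end{theorem}

\begin{proof}
The isomorphism and part (a) follow from Theorem \ref{te:main} and (\ref{cl:boson}), since all the structure maps are expressed through $\pi_A$ and the Hopf algebra operations.

Let $p:A\to H$ be a map as in (b). The Hopf algebra $H$ is admissible and $\pi_H=\Id_H$. By Theorem \ref{te:main}(b), $p=\pi_Hp=p\pi_A=\pi_A$. So $\pi_A$ is multiplicative and $\xi_A$ is trivial. Conversely, if $\xi_A$ is trivial, then for $r,s\in R_A$ and $h,k\in H$ we have
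\[
\pi_A(rhsk)=\pi_A\big(r(h\ro{1}\ad s)\big)h\ro{2}k=\ep(r)\ep(s)hk,
\]
so $\pi_A$ is multiplicative.
\end{proof}

\begin{corollary}\label{co:cases}
Let $A$ be a Hopf algebra whose coradical $H$ is a Hopf subalgebra. Theorems \ref{te:main} and \ref{te:boson} apply to $A$ in each of the following cases:

(a) $\mathrm{char}\,K=0$, $A$ is co-Frobenius and $H$ is involutory, for instance commutative or cocommutative.

(b) $\mathrm{char}\,K=0$ and $A$ is finite dimensional.

(c) $A$ is pointed, and the dimension of its diagram is finite and non-zero in $K$.
\end{corollary}

\begin{proof}
For (a) use \cite{AD}. In case (b), $H$ is involutory by the theorems of Larson and Radford \cite{LR1,LR2}. In case (c), $H$ is a group algebra.
\end{proof}

\begin{corollary}\label{co:coprime}
Let $A$ be finite dimensional, and let its coradical $H$ be an involutory Hopf subalgebra. Then $A$ has a bilinear projection unless $\mathrm{char}\,K$ divides both $\dim H$ and $\dim A/\dim H$.
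\end{corollary}

\begin{proof}
If $\dim A/\dim H\neq0$ in $K$, apply Theorem \ref{te:main}. If $\dim H\ne0$ in $K$, the trace of $S^2$ on $H$ is non-zero. Then $H$ is semisimple, as in the proof of Corollary \ref{co:finite}, and that corollary applies.
\end{proof}

\section{Dual results and examples}

In finite dimension the preceding section can be transposed. We obtain a natural Wedderburn--Malcev decomposition in which, unlike in \cite[Section 4]{AMS}, the semisimple quotient is not required to be cosemisimple.

\begin{theorem}\label{te:dual}
Let $A$ be a finite dimensional Hopf algebra whose Jacobson radical $J$ is a Hopf ideal. Assume that $A/J$ is involutory and that $\dim A/\dim(A/J)$ is non-zero in $K$. Then $A\to A/J$ has an $(A/J,A/J)$-bicolinear algebra section $\sigma_A$ with the following properties.

a) If $A'$ satisfies the same hypotheses and $\phi:A\to A'$ is a Hopf algebra map with $\phi(J)\subseteq J'$, then $\phi\sigma_A=\sigma_{A'}\overline{\phi}$, where $\overline{\phi}:A/J\to A'/J'$ is the induced map.

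b) If $A\to A/J$ has a section which is a Hopf algebra map, this section is $\sigma_A$.
\end{theorem}

\begin{proof}
The coradical of $A^*$ is $(A/J)^*$, so $A^*$ is admissible. Let $\sigma_A$ be the transpose of $\pi_{A^*}$, and use Theorems \ref{te:main} and \ref{te:boson}.
\end{proof}

We end with four examples. The first two compare our results with those of \cite{AMS}. The other two concern the hypotheses of Theorem \ref{te:main}.

\begin{example}\label{ex:heis}
Let $\mathrm{char}\,K=0$, and let $K[x,y,z]$ be the Hopf algebra with $x,y$ primitive and $\Delta(z)=z\ot1+1\ot z+x\ot y$. Let the generator $g$ of an infinite cyclic group $G$ act by the Hopf algebra automorphism that fixes $x$ and $y$ and sends $z$ to $z+x$. The smash product $A$ has coradical $H=KG$ and a Hopf algebra projection onto it. Here $A_1=H+xH+yH$ commutes with $g$, and $z\in A_2$. A bimodule retraction $p:A_2\to A_1$ would give
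\[
x=p(gzg^{-1}-z)=gp(z)g^{-1}-p(z)=0 .
\]
So the conditions of Theorem \ref{te:criterion} hold, although the coradical filtration does not split.
\end{example}

\begin{example}
Let $\mathrm{char}\,K\neq2$. Let $A$ be generated by pairwise anticommuting elements $g,x,y$ with $g^4=1$ and $x^2=y^2=0$, where $g$ is group-like and $\Delta(v)=v\ot1+g\ot v$ for $v\in\{x,y\}$. This is a Radford biproduct over its coradical $H=K\langle g\rangle$. For each $\mu\in K$, the right $H$-linear map sending $1,x,y,xy$ to $1,0,0,\mu(1-g^2)$ is a bilinear projection. Its cocycle satisfies $\xi(x\ot y)=\mu(1-g^2)$. Thus the cocycle of an arbitrary bilinear projection does not detect biproducts, whereas $\xi_A$ does.
\end{example}

\begin{example}
Let $\mathrm{char}\,K=p>0$. Radford's Hopf algebra of dimension $p^2$ \cite{Ra1} is generated by a group-like element $g$ and an element $x$, with
\[
g^p=1,\qquad x^p=x,\qquad gx-xg=g^2-g,\qquad \Delta(x)=x\ot1+g\ot x .
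\]
Its coradical $H=K\langle g\rangle$ is commutative, so a bimodule retraction onto $H$ would kill $g^2-g\neq0$. Hence the condition on the characteristic cannot be omitted from Theorem \ref{te:main} or from Corollary \ref{co:coprime}.
\end{example}

\begin{example}\label{ex:main}
Let $K=\mathbb{C}$. We construct a Hopf algebra $A$ whose coradical $H$ is a Hopf subalgebra, with $[A:H]=2$ and $S^4=\Id$ on $H$, such that $H$ is not a direct summand of $A$ as a bimodule.

Let $E$ be the eight dimensional Hopf algebra generated by pairwise anticommuting elements $c,y,z$ with $c^2=1$ and $y^2=z^2=0$, where $c$ is group-like and $\Delta(v)=v\ot1+c\ot v$ for $v\in\{y,z\}$. Define $\gamma,\eta,\zeta\in E^*$ by
\[
\gamma(c^k)=(-1)^k,\qquad \eta(yc^k)=(-1)^k,\qquad \zeta(zc^k)=1,
\]
all other values on the basis $y^iz^jc^k$ being zero. Then $\gamma$ is an algebra map with $\gamma*\gamma=\ep$, and
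\[
\eta(ab)=\eta(a)\gamma(b)+\ep(a)\eta(b),\qquad \zeta(ab)=\zeta(a)\ep(b)+\gamma(a)\zeta(b).
\]
From $\Delta(yz)=yz\ot1+yc\ot z-zc\ot y+1\ot yz$ we get $\eta*\eta=\zeta*\zeta=0$ and $\eta*\zeta=\zeta*\eta$. It follows that $\sigma:=\ep\ot\ep+\eta\ot\zeta$ is a normalized $2$-cocycle, with inverse $\ep\ot\ep-\eta\ot\zeta$. Indeed, $(\sigma\ot\ep)*\sigma(m_E\ot E)$ and $(\ep\ot\sigma)*\sigma(E\ot m_E)$ are both equal to
\[
\ep\ot\ep\ot\ep+\eta\ot\zeta\ot\ep+\eta\ot\gamma\ot\zeta+\ep\ot\eta\ot\zeta+\eta\ot(\eta*\zeta)\ot\zeta .
\]

Let $F:=\mathrm{diag}(-1,1,1,1,1)$, and let $L$ be the universal cosovereign Hopf algebra $H(F)$. It is generated by the entries of two multiplicative $5\times5$ matrices $u$ and $v$, subject to
\[
uv^t=v^tu=I,\qquad vFu^tF^{-1}=Fu^tF^{-1}v=I .
\]
Bichon \cite{Bi} proved that $H(F)$ is cosemisimple whenever $\tr F=\tr F^{-1}=q+q^{-1}$ with $q$ not a root of unity. Here both traces are $3$, so $L$ is cosemisimple. Since $F^2=I$, we have $S^4=\Id$ on $L$. The matrix $U:=\left(\begin{smallmatrix}c&y\\0&1\end{smallmatrix}\right)\oplus I_3$ over $E$ is multiplicative, and $S^2(U)=FUF^{-1}$. Hence $u\mapsto U$ and $v\mapsto S(U)^t$ define a Hopf algebra map $\varphi:L\to E$, whose image is generated by $c$ and $y$. We extend $\varphi$ twice below, and we keep the symbols $\gamma,\eta,\zeta,\sigma$ for the pullbacks along $\varphi$.

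Let $H:=L\oplus Lg$ be the smash product of $L$ with the group $\{1,g\}$ of order two, where $ghg^{-1}=\gamma(h\ro{1})h\ro{2}\gamma(h\ro{3})$. Then $H$ is cosemisimple and satisfies $S^4=\Id$. On $E$ the map $\gamma*\Id*\gamma$ is conjugation by $c$, so $\varphi$ extends to $H$ by $g\mapsto c$. The line $Kx$, with action $\gamma$ and coaction $x\mapsto g\ot x$, is an object of $\yd$, and $\gamma(g)=-1$. So we can form the biproduct $B:=K[x]/(x^2)\#H=H\oplus xH$, in which
\[
x^2=0,\qquad hx=\gamma(h\ro{1})xh\ro{2},\qquad \Delta(x)=x\ot1+g\ot x .
\]
The relation $az=\gamma(a\ro{1})za\ro{2}$ holds in $E$ for $a=c$ and $a=y$, hence for all $a\in\varphi(H)$. Therefore $\varphi$ extends to $B$ by $x\mapsto z$.

Let $A$ be the cocycle twist of $B$ by $\sigma$ \cite{Do2}. It is the Hopf algebra with the coalgebra structure of $B$ and the product
\[
a\cdot b=\sigma(a\ro{1}\ot b\ro{1})\,a\ro{2}b\ro{2}\,\sigma^{-1}(a\ro{3}\ot b\ro{3}).
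\]
As $\zeta$ vanishes on $H$, we have $a\cdot h=ah$ for $h\in H$. Thus the coradical $H$ is a Hopf subalgebra of $A$, and $[A:H]=2$. On the other hand,
\[
h\cdot x=\gamma(h\ro{1})\,x\cdot h\ro{2}+\eta(h\ro{1})h\ro{2}-h\ro{1}g\,\eta(h\ro{2}).
\]
Suppose that $p:A\to H$ is a bimodule retraction. Let $\ep_0\in H^*$ be equal to $\ep$ on $L$ and to zero on $Lg$; this form is $L$-bilinear. Applying $\ep_0p$ to the last equation, with $h\in L$, we find
\[
\ep(h)\,\ep_0p(x)=\gamma(h)\,\ep_0p(x)+\eta(h).
\]
For $h=u_{12}$ we have $\varphi(h)=y$, and the equation reads $0=1$. So $A$ has no bilinear projection. In particular, the hypothesis $S^2=\Id$ on $H$ in Theorem \ref{te:main} cannot be weakened to $S^4=\Id$, even in characteristic zero.
\end{example}

\begin{thebibliography}{KMS}

\bibitem[AAM]{AAM} I. Angiono, A. Ardizzoni and C. Menini, \emph{Cohomology and coquasi-bialgebras in the category of Yetter--Drinfeld modules}, arXiv:1509.04844.

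\bibitem[ABM]{ABM} A. Ardizzoni, M. Beattie and C. Menini, \emph{Gauge deformations for Hopf algebras with the dual Chevalley property}, arXiv:1012.4935.

\bibitem[AD]{AD} N. Andruskiewitsch and S. D\u{a}sc\u{a}lescu, \emph{Co-Frobenius Hopf algebras and the coradical filtration}, Math. Z. \textbf{243} (2003), 145--154.

\bibitem[AMS]{AMS} A. Ardizzoni, C. Menini and D. \c{S}tefan, \emph{Hochschild cohomology of algebras in monoidal categories and splitting morphisms of bialgebras}, arXiv:math/0212326. Our numbering refers to the preprint in five sections. See also \emph{A monoidal approach to splitting morphisms of bialgebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 991--1044.

\bibitem[Ar]{Ar} A. Ardizzoni, \emph{Separable functors and formal smoothness}, arXiv:math/0407095.

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras}, in: New Directions in Hopf Algebras, MSRI Publ. \textbf{43}, Cambridge Univ. Press, 2002, 1--68.

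\bibitem[Bi]{Bi} J. Bichon, \emph{Co-representation theory of universal co-sovereign Hopf algebras}, J. London Math. Soc. (2) \textbf{75} (2007), 83--98.

\bibitem[Do1]{Do1} Y. Doi, \emph{Homological coalgebra}, J. Math. Soc. Japan \textbf{33} (1981), 31--50.

\bibitem[Do2]{Do2} Y. Doi, \emph{Braided bialgebras and quadratic bialgebras}, Comm. Algebra \textbf{21} (1993), 1731--1749.

\bibitem[KMS]{KMS} V. Koppen, E. Meir and C. Schweigert, \emph{On isotypic decompositions for non-semisimple Hopf algebras}, arXiv:1910.13161.

\bibitem[La]{La} R. G. Larson, \emph{Characters of Hopf algebras}, J. Algebra \textbf{17} (1971), 352--368.

\bibitem[Lo]{Lo} M. Lorenz, \emph{Representations of finite-dimensional Hopf algebras}, J. Algebra \textbf{188} (1997), 476--505.

\bibitem[LR1]{LR1} R. G. Larson and D. E. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple}, J. Algebra \textbf{117} (1988), 267--289.

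\bibitem[LR2]{LR2} R. G. Larson and D. E. Radford, \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem[Mas]{Mas} A. Masuoka, \emph{Hopf cohomology vanishing via approximation by Hochschild cohomology}, Banach Center Publ. \textbf{61} (2003), 111--123.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics \textbf{82}, Amer. Math. Soc., 1993.

\bibitem[Ra1]{Ra1} D. E. Radford, \emph{Operators on Hopf algebras}, Amer. J. Math. \textbf{99} (1977), 139--158.

\bibitem[Ra2]{Ra2} D. E. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra \textbf{92} (1985), 322--347.

\bibitem[Sch]{Sch} P. Schauenburg, \emph{The structure of Hopf algebras with a weak projection}, Algebr. Represent. Theory \textbf{3} (2000), 187--211.

\bibitem[Su]{Su} J. B. Sullivan, \emph{The uniqueness of integrals for Hopf algebras and some existence theorems of integrals for commutative Hopf algebras}, J. Algebra \textbf{19} (1971), 426--440.

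\bibitem[SvO]{SvO} D. \c{S}tefan and F. Van Oystaeyen, \emph{The Wedderburn--Malcev theorem for comodule algebras}, Comm. Algebra \textbf{27} (1999), 3569--3581.

\end{thebibliography}
\end{document}
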